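\documentclass{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Shortening the Tails:\\
A Simple Proof of the $O(\sqrt\Delta)$ Guarantee for WSEPT\\
and of the Kawaguchi \& Kyan Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Von Aspern, Schulz, and Vairo recently proved that WSEPT has a performance guarantee of order $\sqrt\Delta$ for minimizing the expected total weighted completion time on identical parallel machines, where $\Delta$ bounds the squared coefficients of variation of the processing times. We give a simpler proof of their theorem, with the same constants for every $\Delta\ge0$. We cut a list schedule at its minimum machine load, shrink all work beyond the cut by a common factor, and apply the classical lower bound of Eastman, Even, and Isaacs to the shortened jobs. What remains is to expand a square and to use the AM--GM inequality once. The case $\Delta=0$ is the tight bound $\frac12(1+\sqrt2)$ of Kawaguchi and Kyan. The proof needs no linear program, but a few more lines show that the guarantees also hold relative to the LP relaxation of von Aspern, Schulz, and Vairo.
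\end{abstract}

\section{Introduction}

In the problem $P\vert\,\vert\sum w_jC_j$, jobs $N=\{1,\ldots,n\}$ with processing times $p_j$ and weights $w_j>0$ have to be processed without preemption on $m$ identical machines, each of which handles one job at a time. We write $S_j$ for the start time and $C_j=S_j+p_j$ for the completion time of job~$j$. The objective is to minimize $\sum_j w_jC_j$. A \emph{list schedule} takes the jobs in a given order and starts each of them, without delay, on a machine that becomes free first.

\smallskip

\noindent\textbf{WSPT and the Kawaguchi \& Kyan bound:}
The WSPT rule is list scheduling by non-increasing $w_j/p_j$. The lower bound of Eastman, Even, and Isaacs~\cite{EEI} shows that it is a $\frac32$-approximation, and Kawaguchi and Kyan~\cite{KK} determined its exact worst-case ratio, $\frac12(1+\sqrt2)$. Schwiegelshohn~\cite{Sch} shortened their proof by transforming an arbitrary instance into one of a special form. Parts of this transformation reappear in the relaxation-based proofs of Kashaev~\cite{Kas} and of Feng, Hu, and Li~\cite{FHL}. Ayalon and Cohen~\cite{AC} obtain the bound as a special case of their analysis of predicted processing times. They cut the list schedule at its minimum load, split the work before the cut into arbitrarily small pieces, and verify one scalar inequality for each side of the cut.

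\smallskip

\noindent\textbf{Stochastic scheduling and WSEPT:}
In the stochastic problem, the processing times are independent random variables $P_j\ge0$ with means $\mu_j>0$ and variances $\sigma_j^2\le\Delta\mu_j^2$. We seek a non-anticipatory policy, that is, one whose decisions depend only on the distributions and on what has been observed so far, that minimizes $\sum_j w_j\E[C_j]$. Under such a policy, $S_j$ is independent of $P_j$, so
\begin{equation}\label{eq:indep}
\E[P_jS_j]=\mu_j\,\E[S_j].
\end{equation}
WSEPT is list scheduling by non-increasing $w_j/\mu_j$. It has performance guarantee $\rho$ if its expected cost is at most $\rho$ times that of every non-anticipatory policy. M\"ohring, Schulz, and Uetz~\cite{MSU} proved the guarantee $1+\frac12(1+\Delta)$. J\"ager and Skutella~\cite{JS} lowered it by applying deterministic bounds to each realization, but their guarantee is also linear in~$\Delta$.

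Von Aspern, Schulz, and Vairo~\cite{ASV} matched the guarantee of~\cite{JS} for $\Delta\le1$ and improved it to $O(\sqrt\Delta)$ for $\Delta\geq 1$, which is the right order of growth for WSEPT (see the references in~\cite{ASV}). They introduce an LP relaxation based on water-filling, prove its validity by an exchange argument, and estimate its right-hand side using a multiplier. They then establish two machine-by-machine inequalities, one for $\Delta\le1$ and one for $\Delta\ge1$, each with its own case analysis. We know of no other proof of their theorem.

\smallskip

\noindent\textbf{New results:}
Our contribution is a simpler proof; the guarantees themselves are those of~\cite{ASV}. We show that the bound of Eastman, Even, and Isaacs already suffices, provided that it is applied to \emph{shortened} jobs. The shortening is explicit: all work that the list schedule does after its minimum load is scaled down by one common factor. This leads to a single inequality for list schedules (Lemma~\ref{lem:list}), which covers all $\Delta\ge0$. Its proof treats all machines at once and has no case distinction.

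As far as we know, the shortening and the resulting calculation are new. The other ingredients are not. The minimum load is the reference point in~\cite{Sch,ASV} as well, and our heads and tails are the prefix and suffix pieces of~\cite{AC}. The reduction to initial segments of the list is standard. The passage from realizations to expectations is due to~\cite{JS}, and we use it in the form given in~\cite{ASV}. We include proofs of all these steps.

Section~\ref{sec:lower} gives the lower bound, Section~\ref{sec:list} the inequality for list schedules, and Section~\ref{sec:wsept} the guarantee for WSEPT. Section~\ref{sec:lp}, on which the earlier sections do not depend, adds the comparison with the LP relaxation.

\section{A Lower Bound from Shortened Jobs}
\label{sec:lower}

In this section and the next, we fix processing times $p_j\ge0$ and a set $J\subseteq N$. All sums over $j$ range over~$J$. For a vector $y=(y_j)_{j\in J}$, let
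$$
B(y)=\frac1m\Big(\sum_j y_j\Big)^2-\sum_j y_j^2 .
$$
For $y=p$, the following lemma is the bound of Eastman, Even, and Isaacs~\cite{EEI}. Their argument also works for smaller~$y$.

\begin{lemma}\label{lem:lower}
If $0\le y_j\le p_j$ for all $j\in J$, then every feasible schedule satisfies
$$
2\sum_j p_jS_j\ \ge\ B(y).
$$
\end{lemma}

\begin{proof}
Let $M_i$ be the sum of $y_j$ over the jobs of $J$ on machine~$i$. We have $p_jS_j\ge y_j\sum_k y_k$, where $k$ ranges over the jobs of $J$ that precede $j$ on its machine. Summing over $j$ gives $2\sum_j p_jS_j\ge\sum_{i=1}^m M_i^2-\sum_j y_j^2$. By the Cauchy--Schwarz inequality, this is at least $B(y)$.
\end{proof}

The freedom to choose $y$ helps because $B$ is not monotone. For $m=2$ and $p=(1,1,4)$, the instance used in~\cite{ASV} to show that the classical bound is too weak, we have $B(p)=0$. However, $B(1,1,2)=2$, which is the exact minimum of $2\sum_j p_jS_j$.

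\section{Bounding the Cost of a List Schedule}
\label{sec:list}

We now read off a good vector $y$ from the list schedule itself (see Figure~\ref{fig:tails}). The work before the minimum load is perfectly balanced, so $B$ measures it exactly and we leave it unchanged. The work beyond the minimum load contributes negative squares to~$B$. We shrink it just enough for these squares to be paid for by an error term proportional to $\sum_j p_j^2$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.15cm,y=0.55cm,
  hd/.style={draw,fill=black!20},
  tl/.style={draw,fill=blue!20}]
  \foreach \sh/\ta/\tb in {0/4.4/3.2, 6.2/3.2/2.6}{
    \begin{scope}[shift={(\sh,0)}]
      \draw[hd] (0,2) rectangle (1,2.75);
      \draw[hd] (1,2) rectangle (2,2.75);
      \draw[hd] (0,1) rectangle (1.5,1.75);
      \draw[hd] (1.5,1) rectangle (2,1.75);
      \draw[tl] (2,1) rectangle (\ta,1.75);
      \draw[hd] (0,0) rectangle (0.7,0.75);
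      \draw[hd] (0.7,0) rectangle (2,0.75);
      \draw[tl] (2,0) rectangle (\tb,0.75);
      \draw[densely dashed,thick] (2,-0.3) -- (2,3.1) node[above] {$\eta$};
    \end{scope}
  }
  \node[font=\small] at (2.2,-1) {(a) Lengths $p_j=h_j+t_j$};
  \node[font=\small] at (8.2,-1) {(b) Lengths $y_j=h_j+\frac{\beta}{\alpha}t_j$};
\end{tikzpicture}
\caption{(a) A list schedule on three machines, cut at its minimum load $\eta$ into heads (gray) and tails (blue). (b)~The shortened jobs. Each tail remains part of the same job as its head.}
\label{fig:tails}
\end{figure}

\begin{lemma}\label{lem:list}
Let $\alpha\ge\beta\ge\gamma\ge0$ satisfy $\alpha^2\ge1+\gamma^2$ and $\beta(\alpha+\gamma)\ge1$. For every list schedule of $J$, there is a vector $y$ with $0\le y_j\le p_j$ for all $j\in J$, and $y_j<p_j$ for at most $m$ jobs, such that
$$
2\sum_j p_jS_j\ \le\ \alpha^2B(y)+\beta^2\sum_j p_j^2 .
$$
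\end{lemma}

\begin{proof}
Let $\eta$ be the minimum machine load. Every machine is busy until time $\eta$, and no job starts after~$\eta$. Split job $j$ into its \emph{head} $h_j=\min\{p_j,\eta-S_j\}$ and its \emph{tail} $t_j=p_j-h_j$, and let
$$
y_j=h_j+\frac{\beta}{\alpha}\,t_j .
$$
Then $0\le y_j\le p_j$. At most one job per machine has a positive tail, so at most $m$ jobs are shortened. Write
$$
H=2\sum_j h_jS_j,\qquad T=2\sum_j t_jS_j,\qquad \theta=\frac1m\sum_j t_j .
$$
Our task is to bound $H+T$. On each machine, the intervals $[S_j,S_j+h_j]$ tile $[0,\eta]$, so the terms $h_j$ add up to $\eta$ and the terms $(S_j+h_j)^2-S_j^2$ add up to $\eta^2$. Moreover, $S_j+h_j=\eta$ whenever $t_j>0$. Hence,
\begin{equation}\label{eq:identities}
\sum_j h_j=m\eta,\qquad H+\sum_j h_j^2=m\eta^2,\qquad T+2\sum_j h_jt_j=2m\eta\theta .
\end{equation}
Expanding the squares and using~\eqref{eq:identities}, we obtain
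$$
\alpha^2B(y)=m(\alpha\eta+\beta\theta)^2-\sum_j(\alpha h_j+\beta t_j)^2
=\alpha^2H+\alpha\beta T+m\beta^2\theta^2-\beta^2\sum_j t_j^2 .
$$
Since $\beta^2p_j^2\ge\gamma^2h_j^2+\beta^2t_j^2$ and $\alpha^2\ge1+\gamma^2$, it follows that
\begin{align*}
\alpha^2B(y)+\beta^2\sum_j p_j^2
&\ge H+\alpha\beta T+\gamma^2\Big(H+\sum_j h_j^2\Big)+m\beta^2\theta^2\\
&= H+\alpha\beta T+m\big(\gamma^2\eta^2+\beta^2\theta^2\big) &&\text{by \eqref{eq:identities}}\\
&\ge H+\alpha\beta T+2m\beta\gamma\eta\theta &&\text{by AM--GM}\\
&\ge H+\beta(\alpha+\gamma)\,T &&\text{as $2m\eta\theta\ge T$ by \eqref{eq:identities}}\\
&\ge H+T. &&\qedhere
\end{align*}
\end{proof}

\section{The \texorpdfstring{$O(\sqrt\Delta)$}{O(sqrt(Delta))} Guarantee for WSEPT}
\label{sec:wsept}

The main theorem now follows by choosing the parameters and taking expectations.

\begin{theorem}[von Aspern, Schulz, and Vairo {\cite[Theorem~3]{ASV}}]\label{thm:main}
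For any number of machines, WSEPT has performance guarantee
$$
\rho=1+
\begin{cases}
\dfrac{1+\Delta}{2+\sqrt{8(1+\Delta)}} & \text{if }\Delta\le1,\\[0.45cm]
\dfrac{1+\Delta}{3+\sqrt{7+2\Delta}} & \text{if }\Delta\ge1.
\end{cases}
$$
In particular, $\rho\sim\sqrt{\Delta/2}$ for $\Delta\to\infty$.
\end{theorem}

\begin{proof}
Write $\rho=1+\frac{1+\Delta}{2u}$, and let $r=\min\big\{1,\sqrt{(1+\Delta)/2}\big\}$. Thus $u=1+2r$ if $\Delta\le1$, while $r=1$ and $u=\frac12(3+\sqrt{7+2\Delta})$ if $\Delta\ge1$. Either way, $u\ge1+r$ and $(u-r)^2=u+\frac12(1+\Delta)$. Set
$$
(\alpha,\beta,\gamma)=\frac{1}{\sqrt u}\,(u-r,\;1,\;r).
$$
Then $\alpha\ge\beta\ge\gamma\ge0$ and $\beta(\alpha+\gamma)=1$, and
\begin{equation}\label{eq:rho}
\alpha^2=\rho=1+\tfrac12(1+\Delta)\beta^2\ \ge\ 1+\gamma^2 .
\end{equation}
So Lemma~\ref{lem:list} applies.

Number the jobs in WSEPT order and let $J=\{1,\ldots,k\}$. Let $S_j,C_j$ refer to WSEPT and $S_j^*,C_j^*$ to an arbitrary non-anticipatory policy. In every realization, WSEPT processes $J$ according to a list schedule of~$J$. We apply Lemma~\ref{lem:list} to this schedule, and Lemma~\ref{lem:lower}, with the resulting~$y$, to the schedule of the other policy. This gives
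$$
\sum_{j\in J}P_jS_j\ \le\ \rho\sum_{j\in J}P_jS_j^*+\frac{\beta^2}{2}\sum_{j\in J}P_j^2 .
$$
Now take expectations. By \eqref{eq:indep}, \eqref{eq:rho}, and $\E[P_j^2]\le(1+\Delta)\mu_j^2$,
\begin{equation}\label{eq:expect}
\sum_{j\in J}\mu_j\E[S_j]\ \le\ \rho\sum_{j\in J}\mu_j\E[S_j^*]+(\rho-1)\sum_{j\in J}\mu_j^2 .
\end{equation}
Adding $\sum_{j\in J}\mu_j^2$ to both sides yields $\sum_{j=1}^k\mu_j\E[C_j]\le\rho\sum_{j=1}^k\mu_j\E[C_j^*]$. Multiply this inequality by $\frac{w_k}{\mu_k}-\frac{w_{k+1}}{\mu_{k+1}}\ge0$, where $\frac{w_{n+1}}{\mu_{n+1}}:=0$, and sum over $k=1,\ldots,n$. The result is $\sum_{j=1}^n w_j\E[C_j]\le\rho\sum_{j=1}^n w_j\E[C_j^*]$.
\end{proof}

For $\Delta=0$, WSEPT is WSPT and $\rho=1+1/(2+2\sqrt2)=\frac12(1+\sqrt2)$. In this case, the tails are scaled by $\beta/\alpha=2-\sqrt2$.

\begin{corollary}[Kawaguchi and Kyan \cite{KK}]
WSPT is a $\frac12(1+\sqrt2)$-approximation for $P\vert\,\vert\sum w_jC_j$.
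\end{corollary}

\section{Further Results}
\label{sec:lp}

In~\cite{ASV}, both guarantees are proved relative to the value of an LP relaxation. We recover this form as well. For $J\subseteq N$, let $p^\downarrow_1\ge p^\downarrow_2\ge\ldots$ be the processing times in $J$, followed by zeros, and let
$$
g(p_J)=\min\Big\{\sum_{i=1}^m L_i^2\;:\;\sum_{i=1}^m L_i=\sum_{j\in J}p_j,\ \ L_i\ge p_i^\downarrow\text{ for }i=1,\ldots,m\Big\}.
$$
The relaxation has a variable $c_j$ for the expected completion time of each job. It minimizes $\sum_{j\in N}w_jc_j$ subject to
\begin{equation}\label{eq:lp}
\sum_{j\in J}\mu_jc_j\ \ge\ \frac12\Big(\sum_{j\in J}(\mu_j^2-\sigma_j^2)+\E[g(P_J)]\Big)\qquad\text{for all }J\subseteq N .
\end{equation}
For $\Delta=0$, this is the deterministic relaxation of~\cite{ASV}. The next lemma takes the place of Lemma~\ref{lem:lower}.

\begin{lemma}\label{lem:g}
If $0\le y_j\le p_j$ for all $j\in J$, and $y_j<p_j$ for at most $m$ jobs, then
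$$
g(p_J)-\sum_{j\in J}p_j^2\ \ge\ B(y).
$$
\end{lemma}

\begin{proof}
Let $L$ attain the minimum $g(p_J)$. Rename the shortened jobs $1,\ldots,q$ so that $p_1\ge\ldots\ge p_q$; here $q\le m$. Let $M_i=L_i-(p_i-y_i)$ for $i\le q$, and $M_i=L_i$ otherwise. For $i\le q$, we have $L_i\ge p_i^\downarrow\ge p_i$ and hence $M_i\ge y_i$, so
$$
L_i^2-M_i^2=(p_i-y_i)(L_i+M_i)\ \ge\ p_i^2-y_i^2 .
$$
Summing gives $g(p_J)-\sum_{j\in J}p_j^2\ge\sum_{i=1}^m M_i^2-\sum_{j\in J}y_j^2$. As $\sum_{i=1}^m M_i=\sum_{j\in J}y_j$, this is at least $B(y)$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}[\cite{ASV}]\label{thm:lp}
If $c$ satisfies~\eqref{eq:lp}, then the expected cost of WSEPT is at most $\rho\sum_{j\in N}w_jc_j$, with $\rho$ as in Theorem~\ref{thm:main}. In particular, WSPT is within a factor $\frac12(1+\sqrt2)$ of the optimal value of the deterministic relaxation.
\end{theorem}

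\begin{proof}
We keep the notation of the proof of Theorem~\ref{thm:main}. By Lemmas~\ref{lem:list} and~\ref{lem:g}, every realization satisfies
$$
\sum_{j\in J}P_jS_j\ \le\ \frac{\rho}{2}\Big(g(P_J)-\sum_{j\in J}P_j^2\Big)+\frac{\beta^2}{2}\sum_{j\in J}P_j^2 .
$$
Constraint~\eqref{eq:lp} says that $\frac12\E\big[g(P_J)-\sum_{j\in J}P_j^2\big]\le\sum_{j\in J}\mu_j(c_j-\mu_j)$. Taking expectations therefore gives~\eqref{eq:expect} with $c_j-\mu_j$ in place of $\E[S_j^*]$, and the proof ends as before.
\end{proof}

\section{Discussion}

The analysis in~\cite{ASV} keeps the instance and strengthens the bound of Eastman, Even, and Isaacs. Ours keeps the bound and changes the instance. Lemma~\ref{lem:g} relates the two approaches: the single quantity $B(y)$ never exceeds the water-filling bound, yet it is large enough to give the same guarantees.

The proof also explains why the formula for $\rho$ changes at $\Delta=1$. Lemma~\ref{lem:list} limits $\gamma$ in two ways, by $\gamma^2\le\alpha^2-1$ and by $\gamma\le\beta$. Because $\alpha^2-1=\frac12(1+\Delta)\beta^2$, the first limit is binding for $\Delta\le1$ and the second for $\Delta\ge1$. These correspond to the two load inequalities that are proved separately in~\cite{ASV}.

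We do not determine the exact performance of WSEPT for any $\Delta>0$. Our vector $y$ is chosen separately in each realization, and it is natural to ask whether a shortening that takes the distributions into account gives better constants.

\end{document}
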